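# Homotopy Levels and the Theory of Iterative Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The iterative sets of univalent type theory form a mere set $V$. It is defined without higher inductive types, and under excluded middle it satisfies ZF. We show that the first-order theory of $V$ nevertheless depends on every homotopy level of the universe from which $V$ is built. For each $k\geq 1$ we give a sentence $\mathtt C_k$ of set theory, and prove that it follows from the singleton axiom for multisets of level $n$ if and only if $k\leq n+1$. Consequently, for statements about iterative sets, classical homotopy type theory is conservative neither over ZF nor over any of these truncated theories.

## 1 Introduction

This paper asks whether higher multisets, and higher types in general, have consequences for ordinary set theory. We first recall how the question arises, and then state the answer.

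Gylterud (2016) showed that the W-type underlying the model of Aczel (1978), formed over a univalent universe $U$, is a type $M$ of iterative multisets. Multisets can have automorphisms, and for this reason $\{\emptyset,\emptyset\}$ occurs twice in its naive singleton. To obtain a multiset in which $x$ occurs just once, the connected component of $x$ in $M$ has to be $U$-small. Gylterud conjectured that this holds in homotopical models, and Rijke (2017) derived it from closure of $U$ under pushouts.

The hereditarily repetition-free multisets form a model $V$ of set theory, equivalent to the cumulative hierarchy of the homotopy type theory book (Gylterud 2018; Univalent Foundations Program 2013). Gylterud and Stenholm (2023) interpolate between $V$ and $M$, with one material set theory for each homotopy level.

It is natural to expect the upper levels to leave the bottom one undisturbed. To test this, let $\mathbf T_n$ be univalent type theory with excluded middle and without choice, where the components of $M$ which are $n$-types are assumed to be $U$-small. For $n=0$ the assumption is empty. Let $\mathtt C_k$ be the following sentence of set theory, which is spelled out in Section 3.

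> If the Čech cohomology $\check H^k(X;\mathbb F_2)$ vanishes for every set $X$, then there is a set $S$ such that every set $J$ carries a function $s:J\times J\to S$ with $s(y,y')\neq s(y',y)$ whenever $y\neq y'$.

For $S=2$ the conclusion is the axiom of choice for pairs. Thus $\mathtt C_k$ is trivial in ZFC.

**Main theorem.** *For $n\geq0$ and $k\geq1$, the theory $\mathbf T_n$ proves that $V$ satisfies $\mathtt C_k$ if and only if $k\leq n+1$.*

The negative half is relative to the consistency of ZFC with a proper class of inaccessible cardinals. The theorem shows that each homotopy level yields a theorem about sets which the levels below it do not. We do not give a complete axiomatisation of the theory of $V$.

That the cohomology of discrete sets detects failures of choice is due to Blass (1983). The closest earlier result is that ZF does not prove the bicategory of categories and anafunctors to be locally small. This is recorded, with references, by Shulman (2021), as an obstacle to homotopy theory without choice. Together with Rijke's theorem it foreshadows the step from $\mathbf T_0$ to $\mathbf T_1$. We know of no earlier separation of the higher levels. In another direction, Swan (2019) showed that collection principles can fail in constructive models of homotopy type theory.

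The difficulty in higher dimensions is that a cohomology class computed in $V$ may be trivialised by sets which have no copy in $V$. A bound on the type-theoretic cohomology therefore gives no evident bound on the cohomology of $V$. We use such bounds to show that certain products are *non-zero*, which is a conclusion that does pass to $V$.

The countermodels come from a transfinite iteration which kills Čech classes of degree $n+2$ without disturbing $n$-types. They are topos-theoretic relatives of Cohen's first model and of the iterated symmetric extensions of Monro (1973) and Karagila (2020); see also Roberts (2015). Their analysis borrows three classical devices: the closure argument of Easton (1970), the Kuratowski–Ulam argument, and the complex of injective words.

## 2 Notation and background

We use Martin-Löf type theory with W-types, pushouts, truncations, a hierarchy $\mathcal U_0,\mathcal U_1,\dots$ of univalent universes, and excluded middle for mere propositions. The $\mathcal U_i$ are closed under all the type formers. For W-types and higher inductive types we only require this up to equivalence.

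In addition we fix a univalent universe $U:\mathcal U_1$, with decoding $T:U\to\mathcal U_0$. It contains $0$, $1$ and $\mathbb N$, and is closed under $+$, $\Sigma$, $\Pi$ and identity types. It is not assumed to be closed under higher inductive types. A type is *small* if it is equivalent to some $T\,a$. By excluded middle, subtypes of a small type $X$ are small. So are its set quotients and its set truncation, since they embed in $X\to2$.

Let $M:=W_{a:U}T\,a$. We need two facts from Gylterud (2016, §3.4 and §5.1). The identity types of $M$ are small, and the map $\iota:U\to M$ given by $\iota\,a:=\sup\,a\,(\lambda i.\emptyset)$ is an embedding.

The subtype $V$ of $M$ consists of those $\sup\,a\,f$ for which, hereditarily, $f$ is an embedding. Each $x:V$ has a small set $\operatorname{El}x$ of elements. By Gylterud (2018), $V$ is a mere set which satisfies extensionality, $\in$-induction, pairing, union, infinity and exponentiation, and which contains the image of every map from a small type to $V$. With excluded middle it follows that $V$ satisfies ZF.

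Call a set *material* if it is merely equivalent to some $\operatorname{El}x$. Subsets, finite products, power sets and quotients of material sets are material, and all functions between sets of elements are represented in $V$. The sentences considered below therefore hold in $V$ exactly when they hold with their quantifiers restricted to material sets.

**Lemma 2:1.** *For every small set $H$ there is a material set $S$ such that every material subset of $H$ merely injects into $S$.*

*Proof.* To each subset of $H$ assign the least ordinal $\beta$ of $V$ such that the subset merely injects into $\operatorname{El}V_\beta$, or $0$ if there is none. The type $H\to2$ is small, so these ordinals have a bound $\gamma$ in $V$. Take $S:=\operatorname{El}V_\gamma$. ∎

For a family $A$ of abelian groups over a type $X$ we put

$$H^j(X;A):=\Big\|\prod_{x:X}K(A\,x,j)\Big\|_0 .$$

These groups are functorial in $X$ and additive in $A$. A short exact sequence of families gives a long exact sequence, natural in both arguments, because $K(-,j)$ turns short exact sequences into fibre sequences and $\Pi$ preserves those. See Buchholtz, van Doorn and Rijke (2018) and van Doorn (2018). In general the groups $H^j(X;A)$ need not be small.

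## 3 Singletons and choice for pairs

### 3.1 The singleton axioms

**Definition 3:1.** For $n\geq0$, the theory $\mathbf T_n$ is the theory of Section 2 together with

$$(\mathtt{SING}_n)\qquad \prod_{x:M}\ \text{is-}(n-1)\text{-type}\,(x=x)\ \to\ \operatorname{isSmall}\Big(\sum_{y:M}\|x=y\|_{-1}\Big).$$

The theory $\mathbf T_\infty$ assumes instead that $U=\mathcal U_0$. It is ordinary homotopy type theory with excluded middle.

**Lemma 3:2.** ($\mathtt{SING}_n$) *If $j\leq n$ and $X$ is small, then $H^j(X;\mathbb F_2)$ is small.*

*Proof.* It suffices to show that $K_j:=K(\mathbb F_2,j)$ is small. This holds for $j=0$. Suppose that $j<n$ and $K_j\simeq T\,a$. Since $\mathbb F_2$ has no non-trivial automorphisms, the type of pointed self-equivalences of $K_j$ is contractible. Evaluation at the base point therefore gives the last equivalence in

$$(\iota\,a=\iota\,a)\ \simeq\ (K_j\simeq K_j)\ \simeq\ K_j .$$

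So the component of $\iota\,a$ is a pointed $j$-connected $(j+1)$-type whose $\pi_{j+1}$ has two elements. It is thus $K_{j+1}$, and it is small by $\mathtt{SING}_n$. ∎

**Remark.** The first step of this induction constructs the true singleton of $\{\emptyset,\emptyset\}$.

### 3.2 The sentences

A *$j$-cochain* on a set $W$ is a function $f:W^{j+1}\to\mathbb F_2$. Its coboundary is

$$\delta f(w_0,\dots,w_{j+1}):=\sum_i f(w_0,\dots,\widehat{w_i},\dots,w_{j+1}),$$

and $f$ is a *cocycle* if $\delta f=0$. We write $C^j(W)$ and $Z^j(W)$ for the groups of cochains and cocycles. If $W$ is inhabited, the sequence $0\to\mathbb F_2\to C^0(W)\to C^1(W)\to\cdots$ is exact. A cochain on a map $E\to X$ is a family of cochains on its fibres.

**Definition 3:3.** For $k\geq1$, the sentence $\mathtt C_k$ is $\mathtt{VAN}_k\to\mathtt{COL}$, where:

- $(\mathtt{VAN}_k)$ For every $k$-cocycle $\omega$ on a surjection $E\to X$, there are a surjection $Y\to E$ and a $(k-1)$-cochain $f$ on $Y\to X$ such that $\delta f$ is the pullback of $\omega$.
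- $(\mathtt{COL})$ There is a set $S$ such that every set $J$ has an *$S$-colouring*, that is, a function $s:J\times J\to S$ with $s(y,y')\neq s(y',y)$ whenever $y\neq y'$.

### 3.3 Non-vanishing products

**Theorem 3:4.** *If $1\leq k\leq n+1$, then $\mathbf T_n$ proves that $V$ satisfies $\mathtt C_k$. The theory $\mathbf T_\infty$ proves that $V$ satisfies $\forall k\geq1\ \mathtt C_k$.*

*Proof.* Assume that $\mathtt{COL}$ fails in $V$. The image of a colouring of a material set is material. By Lemma 2:1, for every small set $H$ there is therefore a material set with no $H$-colouring.

**Step 1.** For a set $J$, let $[J]^2$ be its set of two-element subsets. Over $l:[J]^2$ we have the exact sequence

$$0\to\mathbb F_2\to\mathbb F_2^{\,l}\xrightarrow{\ \mathrm{sum}\ }\mathbb F_2\to0. \tag{1}$$

We find material sets $J_1,\dots,J_k$ and non-zero classes

$$c_j\in H^j(X_j;\mathbb F_2),\qquad X_j:=[J_1]^2\times\dots\times[J_j]^2 .$$

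Begin with $X_0:=1$ and $c_0:=1$. Suppose that $c_{j-1}$ is given. The group $H:=H^{j-1}(X_{j-1};\mathbb F_2)$ is small by Lemma 3:2. Take a material set $J_j$ with no $H$-colouring, and put $c_j:=\partial_j(\mathrm{pr}^*c_{j-1})$. Here $\partial_j$ is the connecting map of (1) for the last factor of $X_j$.

Suppose that $c_j=0$. By exactness, $\mathrm{pr}^*c_{j-1}=\mathrm{sum}_*t$ for some $t\in H^{j-1}(X_j;\mathbb F_2^{\,l})$. For distinct $y,y':J_j$, restrict $t$ to the copy of $X_{j-1}$ over $l=\{y,y'\}$, and apply evaluation at $y$ to the coefficients. This gives an element $s(y,y')\in H$, and

$$s(y,y')+s(y',y)=c_{j-1}\neq0 .$$

As $H$ has exponent two, setting $s(y,y):=0$ makes $s$ an $H$-colouring of $J_j$. This is a contradiction, so $c_j\neq0$.

**Step 2.** We show that $\mathtt{VAN}_k$ in $V$ implies $c_k=0$. For $x=(l_1,\dots,l_k):X_k$, splice the sequences (1) into an exact complex

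$$R_x:\qquad 0\to\mathbb F_2\to\mathbb F_2^{\,l_k}\to\dots\to\mathbb F_2^{\,l_1}\to\mathbb F_2\to0,$$

placed in degrees $-1,\dots,k$. By naturality, $c_k$ is the image of $1$ under the iterated connecting map of $R$.

Let $E_x$ be the set of contractions of $R_x$, that is, of linear maps $h$ of degree $-1$ with $dh+hd=1$. It is inhabited, since $R_x$ is an exact complex of finite vector spaces. The surjection $E\to X_k$ with these fibres can be formed in $V$. Define

$$\varphi^i:R_x^i\to C^i(E_x),\qquad \varphi^i(r)(h_0,\dots,h_i):=h_0\cdots h_i\,r,$$

and let $\varphi^{-1}$ be the identity of $\mathbb F_2$. Moving $d$ to the left in $h_0\cdots h_{i+1}dr$ shows that $\varphi d=\delta\varphi$. In particular $\omega:=\varphi^k(1)$ is a $k$-cocycle on $E\to X_k$.

Let $Y$ and $f$ be given by $\mathtt{VAN}_k$. Composing $\varphi$ with pullback to $Y$ gives a morphism from $R_x$ to the exact sequence

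$$0\to\mathbb F_2\to C^0(Y_x)\to\dots\to C^{k-1}(Y_x)\to Z^k(Y_x)\to0 .$$

It is the identity on the left and sends $1$ to $\delta f$ on the right. Hence $c_k$ is the image of $\delta f$ under the iterated connecting map of this sequence. The first connecting map already kills $\delta f$, so $c_k=0$.

The two steps show that $\mathtt{VAN}_k$ fails in $V$. In $\mathbf T_\infty$ all the $K(\mathbb F_2,j)$ are small, and the argument applies to a variable $k$. ∎

## 4 The model

We now fix $n\geq0$ and construct a model of $\mathbf T_n$. The metatheory is ZFC with a proper class of inaccessible cardinals. By passing to $L$ we may also assume GCH.

We use the interpretation of Shulman (2019, §11). Every Grothendieck $\infty$-topos models Martin-Löf type theory with W-types, pushouts and truncations, and has a univalent universe for each sufficiently large inaccessible $\theta$. This universe classifies the relatively $\theta$-compact maps, and so has the closure properties required in Section 2. For the basic theory of $\infty$-toposes see Lurie (2009).

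### 4.1 Sheaves for the dense topology

A map of presheaves of spaces on a small category $C$ is a *local equivalence* if every homotopy lifting problem against $\partial\Delta^j\to\Delta^j$, for $j\geq0$ and over any object $c$, can be solved after restriction along some $b\to c$. These are the local weak equivalences of the dense topology (Dugger and Isaksen 2004). Inverting them gives the $\infty$-topos $\operatorname{Sh}(C)$ of hypercomplete sheaves.

Subobjects in $\operatorname{Sh}(C)$ are classified by $2$, so excluded middle holds. We write $c$ also for the sheaf associated with the representable presheaf. It is never zero, and $\operatorname{Sh}(C)/c\simeq\operatorname{Sh}(C/c)$.

Let $\lambda$ be an uncountable regular cardinal. A poset $P$ is *$\lambda$-closed* if descending sequences of length less than $\lambda$ have lower bounds. For a space $K$, let $\Gamma(P,K)$ be the space of global sections of the constant sheaf $K$ on $P$. When $K$ is a set, its elements are represented by functions into $K$, defined on a dense open subset of $P$, whose values do not change on passing to smaller elements.

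**Lemma 4:1.** *Let $P$ be $\lambda$-closed.*

1. *Local equivalences of presheaves on $P$ are closed under limits of size less than $\lambda$.*
2. *For $a\in K$ we have $\pi_j(\Gamma(P,K),a)\cong\Gamma(P,\pi_j(K,a))$.*

*Proof.* For (1) it suffices to treat pullbacks and products. Sheafification preserves pullbacks. A lifting problem for a product can be solved one factor at a time, taking lower bounds at limit steps and at the end.

For (2), every locally inhabited sheaf on $P$ has a global section, obtained by choosing sections on a maximal antichain. Applied to the fibres of $A\to\pi_0A$ and to sheaves of paths, this shows that global sections commute with $\pi_0$. They also commute with loop spaces. ∎

**Definition 4:2.** Let $C$ be a full subcategory of $C'$. A *projection* $p:C'\to C$ is a left adjoint of the inclusion, equal to the identity on $C$, such that every arrow $b\to p\,c'$ is the image of an arrow $b'\to c'$.

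By the lifting property, precomposition with $p$ preserves local equivalences. Sheafifying $K\circ p$ therefore defines a functor $p^*:\operatorname{Sh}(C)\to\operatorname{Sh}(C')$ which preserves colimits and finite limits. It sends $c$ to $c$.

**Definition 4:3.** A projection $p$ is *acyclic* if, for every $n$-truncated map $K\to B$ in $\operatorname{Sh}(C)$, the map of spaces of sections

$$\operatorname{Sec}(B,K)\to\operatorname{Sec}(p^*B,p^*K)$$

is an equivalence. It *preserves $\lambda$-products* if $p^*\prod_XK\to\prod_{p^*X}p^*K$ is an equivalence whenever $X$ is the sheafification of a presheaf on some $C/c$ with values of size less than $\lambda$, and $K\to X$ is $n$-truncated.

It is enough to check acyclicity for representable $B$. If $p$ is acyclic, then $p^*$ is fully faithful on the $n$-truncated objects of every slice. It is also bijective on subobjects, since these are classified by $2$.

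### 4.2 Generic coboundaries

The restriction to $n$-types comes from the following lemma.

**Lemma 4:4.** *Let $\omega$ be an $(n+2)$-cocycle on a finite set $W$, and let $W_1,\dots,W_r\subseteq W$ with $r\leq n+2$. Suppose that $f_i$ are cochains on $W_i$ which agree on overlaps and satisfy $\delta f_i=\omega$. Then they have a common extension $f$ to $W$ with $\delta f=\omega$.*

*Proof.* Let $B$ be the union of the simplicial sets $[j]\mapsto W_i^{j+1}$. Every intersection of these is empty or contractible, so $B$ is equivalent to a simplicial complex with at most $n+2$ vertices. Such a complex is a simplex or has dimension at most $n$. Thus $H^{n+1}(B;\mathbb F_2)=0$.

Choose $f_0$ on $W$ with $\delta f_0=\omega$. The differences $f_i-f_0$ form a cocycle on $B$, which equals $\delta g$ for some $g$. Extend $g$ arbitrarily to $W$ and put $f:=f_0+\delta g$. ∎

Suppose we are given:

- a small category $C$;
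- an epimorphism $E\to X$ of sheaves of sets on $C$, with an $(n+2)$-cocycle $\omega$ on it;
- an uncountable successor cardinal $\lambda$, greater than the number of arrows of $C$;
- a poset $Q$, which is either a point or $2^{<\lambda}$ ordered by reverse inclusion.

In both cases $Q$ is $\lambda$-closed and has at most $\lambda$ elements.

Call a finite family $e:Z\to E(c)$ *decided* if two conditions hold. First, any two of its images in $X(c)$ are either equal or nowhere equal. This divides $Z$ into classes. Second, on each tuple from a single class, $\omega$ takes one of the constant values $0$ and $1$. Every finite family becomes decided along some $b\to c$, and further restriction changes neither the classes nor these values.

**Definition 4:5.** An object of $C'$ is a tuple $c'=(c,Z,e,f,q)$, consisting of

- an object $c$ of $C$, called the *base*;
- a finite set $Z$ of *points*, with a decided family $e:Z\to E(c)$;
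- an $(n+1)$-cochain $f$ on each class of $Z$, with $\delta f=\omega$;
- *labels* $q:Z\to Q$.

An arrow $(c_1,Z_1,e_1,f_1,q_1)\to(c,Z,e,f,q)$ is an arrow $c_1\to c$ together with an injection $i:Z\to Z_1$, such that $e_1i$ is the restriction of $e$, $f_1$ restricts to $f$, and $q_1i\leq q$.

We take the sets $Z$ inside a fixed countable set, and identify $c$ with the object with base $c$ and no points. Taking the base is then a projection $p:C'\to C$.

Let $Y$ be the sheaf associated with the presheaf $c'\mapsto Z$. The data $e$ and $f$ define a map $Y\to p^*E$ and a cochain on $Y\to p^*X$ whose coboundary is $\omega$. The map is an epimorphism. Indeed, after refining the base we can adjoin a point over any given section of $E$, extending $f$ by Lemma 4:4. If $Q=2^{<\lambda}$, the labels define a map $Y\times\lambda\to2$, where $\lambda$ is the constant sheaf. By density, any two distinct elements of $Y$ differ at some element of $\lambda$.

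For $c'=(c,Z,e,f,q)$, put $Q(c'):=\{r\in Q^Z\mid r\leq q\}$. For $b\to c$ and $r\in Q(c')$, let $c'[b,r]$ be the result of restricting the base to $b$ and replacing the labels by $r$. If $A$ is a truncated sheaf on $C'/c$, then $A(c'[b,r])$ is a sheaf in each of the variables $b$ and $r$. For $b$ this holds because $c'[b,r]=c'[c,r]\times_cb$. For $r$, let $D\subseteq Q(c')$ be dense and open. The presheaf colimit of the $c'[c,r]$ with $r\in D$ is the sieve of arrows into $c'$ whose labels on $Z$ lie in $D$, and this sieve is dense.

**Proposition 4:6.** *Let $c'$ have base $c$, let $K$ be an $n$-truncated sheaf on $C/c$, and put $A:=p^*K$. Then the canonical maps*

$$K(c)\longrightarrow A(c'[c,r]),\qquad r\in Q(c'),$$

*form a local equivalence of presheaves on $Q(c')$. In particular $A(c')\simeq\Gamma(Q(c'),K(c))$.*

*Proof.* We use induction on the truncation level of $K$, for all $c'$ and $K$ at once. Level $-2$ is trivial. Since $p^*$ is left exact, the induction hypothesis applies to the sheaf of paths between any two elements of $K(c)$. It follows that the map in the statement becomes a monomorphism after sheafification on $Q(c')$. By Lemma 4:1 it also follows that, for $a\in K(c)$ and $j\geq1$,

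$$\pi_j(A(c'),a)\cong\Gamma(Q(c'),G_j),\qquad G_j:=\pi_j(K(c),a). \tag{2}$$

This isomorphism is natural for arrows over the identity of $c$. It remains to show that every $\sigma\in A(c')$ comes from $K(c)$ after strengthening the labels.

**Step 1: removing a point.** Let $d'$ be obtained from $c'$ by adjoining one point $y$, leaving the other data unchanged. We claim that if $\sigma$ restricts to $a\in K(c)$ over $d'$, then $\sigma\simeq a$ over $c'$.

For $b'\to c'$, let $N_j(b')$ be the set of $(j+1)$-tuples of distinct lifts of this arrow to $d'$. This defines a semi-simplicial presheaf over $c'$.

The map $|N|\to c'$ is a local equivalence. To see this, let $b'\to c'$ be given. After refining its base we may adjoin to $b'$ a new copy of $y$. The cochain is prescribed on two subsets, namely the points of $b'$ and $Z\cup\{y\}$, and it extends by Lemma 4:4. The new lift is a cone point for all of $N(b')$.

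Let $\operatorname{Conf}_j$ be the finite set of solutions of $\delta\gamma=\omega$ on the classes of $Z\sqcup\{y_0,\dots,y_j\}$ which agree with the cochain of $d'$ on each $Z\cup\{y_i\}$. Here every $y_i$ carries the section and the label of $y$. Each such $\gamma$ defines an object $d_\gamma$ with base $c$, and $N_j$ is the coproduct of the representables $d_\gamma$. Hence

$$A(c')\simeq\lim_{[j]}A^j,\qquad A^j:=\prod_{\gamma\in\operatorname{Conf}_j}A(d_\gamma),$$

where the limit is taken over the semi-simplex category.

We are given a path from $\sigma$ to $a$ in $A^0$, and we extend it up the tower of partial totalisations (see Bousfield 1989). The obstruction at stage $j\geq1$ is a $j$-cocycle $u$ of $\pi_j(A^\bullet,a)$, non-abelian when $j=1$. If $u$ is a coboundary, the path can be altered at stage $j-1$ so that it extends. The groups vanish for $j>n$. So it suffices to show that $u$ is a coboundary when $1\leq j\leq n$. We do this by coning off first the configurations and then the labels.

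For $-1\leq i\leq n$ and $\gamma\in\operatorname{Conf}_i$, choose an extension $\gamma^*\in\operatorname{Conf}_{i+1}$ by a new first point $y_*$, compatibly with deleting any of $y_0,\dots,y_i$. For $i=-1$ take the cochain of $d'$. For $i\geq0$, the earlier choices and $\gamma$ prescribe $\gamma^*$ on the $i+2$ subsets which omit one of $y_*,y_0,\dots,y_i$. These prescriptions agree on overlaps, and $i+2\leq n+2$, so Lemma 4:4 applies.

Put $P:=Q(c')$, and let $R$ be the part of $Q$ below the label of $y$. By (2), the cocycle $u$ consists of $G_j$-valued functions $u_\gamma$, for $\gamma\in\operatorname{Conf}_j$, defined on dense open sets $D_\gamma\subseteq P\times R^{j+1}$. For each $\gamma$ and each $(r,\bar s)\in P\times R^j$, the set

$$\{s\in R\mid (r',s,\bar s')\in D_\gamma\text{ for some }(r',\bar s')\leq(r,\bar s)\}$$

is dense in $R$. There are at most $\lambda$ such sets, and $R$ is $\lambda$-closed, so some descending chain $g\subseteq R$ meets them all. For $\gamma\in\operatorname{Conf}_{j-1}$ put

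$$v_\gamma(r,\bar s):=u_{\gamma^*}(r,s,\bar s)\qquad\text{for sufficiently small }s\in g .$$

By the choice of $g$, this is defined on a dense open subset of $P\times R^j$.

For $\gamma\in\operatorname{Conf}_j$, consider the cocycle identity of $u$ at $\gamma^*$, with the label of $y_*$ taken sufficiently small in $g$. All its terms are defined on a dense open subset of $P\times R^{j+1}$, and there it reads $u_\gamma=(\delta v)_\gamma$. For $j=1$ it reads $u(y_0,y_1)=v(y_0)^{-1}v(y_1)$. This proves the claim.

**Step 2: gluing over the base.** Let $D$ be the set of pairs $(b\to c,r)$ such that the restriction of $\sigma$ to $c'[b,r]$ comes from $K(b)$. It is open. It is also dense: $\sigma$ comes from $K$ locally on $C'$, and Step 1 removes any additional points one at a time.

There are fewer than $\lambda$ arrows into $c$. Treating them successively, and using that $Q(c')$ is $\lambda$-closed, we find $r_0$ such that $\mathcal R:=\{b\to c\mid(b\to c,r_0)\in D\}$ is a dense sieve.

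For $b\in\mathcal R$ and $r\leq r_0$, let $F_b(r)$ be the fibre of $K(b)\to A(c'[b,r])$ over $\sigma$. It is inhabited, so by the monomorphism property the map $F_b\to1$ is a local equivalence. By Lemma 4:1, so is $\lim_{b\in\mathcal R}F_b\to1$. By descent in the variable $b$, this limit at $r$ is the fibre of $K(c)\to A(c'[c,r])$ over $\sigma$. That fibre is therefore inhabited for some $r$. ∎

**Proposition 4:7.** *The projection $p:C'\to C$ is acyclic and preserves $\lambda$-products.*

*Proof.* Acyclicity is the case $Z=\emptyset$ of Proposition 4:6.

Let $K\to X$ be as in Definition 4:3, with $X$ presented by the presheaf $X_0$, and let $c'$ have base $c$. For $b\to c$ and $x\in X_0(b)$, write $K_x$ for the fibre of $K$ over $x$. The map

$$\Big(\prod_XK\Big)(c)\longrightarrow\Big(\prod_{p^*X}p^*K\Big)(c'[c,r])$$

is the limit, over all $b\to c$ and $x\in X_0(b)$, of the maps $K_x(b)\to(p^*K_x)(c'[b,r])$. This limit has size less than $\lambda$. By Proposition 4:6 and Lemma 4:1, it is a local equivalence in $r$.

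Proposition 4:6 gives the same conclusion for $(\prod_XK)(c)\to(p^*\prod_XK)(c'[c,r])$. Both targets are sheaves in $r$, so the comparison map between them is an equivalence. ∎

### 4.3 The iteration

Fix an inaccessible cardinal $\kappa$. We define an increasing chain of categories $C_i$, for $i\leq\kappa$, and write $\mathcal S_i:=\operatorname{Sh}(C_i)$. For $i<\kappa$, call a sheaf on $C_i$, or on a slice of it, *bounded* if it is $n$-truncated and its values have size less than $\kappa$.

Let $C_0$ be the terminal category, and take unions at limit stages. Let $C_{i+1}:=C_i'$, formed from bounded data $(E\to X,\omega)$ and an uncountable successor cardinal $\lambda_i<\kappa$ which exceeds $|C_i|$ and all the earlier $\lambda$'s. Then $|C_i|<\kappa$ for $i<\kappa$. The projections compose and pass to unions, giving projections $C_j\to C_i$ for all $i\leq j\leq\kappa$. We often omit the inverse image functors from the notation.

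Since $\kappa$ is inaccessible, bounded sheaves are closed under finite limits, dependent products and $n$-truncated colimits of size less than $\kappa$. They also remain bounded at all later stages below $\kappa$.

Up to isomorphism, each stage has at most $\kappa$ bounded data. By the usual bookkeeping we may arrange the following.

- **(a)** Every bounded $(E\to X,\omega)$ in any $\mathcal S_i$, with $i<\kappa$, is used at some stage $j\geq i$ with $Q=2^{<\lambda_j}$.
- **(b)** At unboundedly many stages, $E=X=1$, $\omega=0$, and $Q$ is a point.

**Proposition 4:8.** *For $i<j\leq\kappa$, the projection $C_j\to C_i$ is acyclic and preserves $\lambda_i$-products.*

*Proof.* We use induction on $j$. The successor case follows from Proposition 4:7, so let $j$ be a limit.

We prove acyclicity by induction on the truncation level of $K\to B$, for all $i<j$ at once. The induction hypothesis for sheaves of paths shows that the sections at stage $i$ embed in the sections at stage $j$. So whether a section $\sigma$ at stage $j$ comes from stage $i$ is a local condition on $B$. In particular there is a largest subobject $B_0\subseteq B$ in $\mathcal S_i$ over which it does.

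Suppose that the complement of $B_0$ is non-zero, and take a map into it from some $c\in C_i$. By the definition of the inverse image, there is an arrow $d\to c$ in $C_j$ over which $\sigma$ comes from an element of $K(p\,d)$. The object $d$ lies in some $C_l$ with $i\leq l<j$. Thus $\sigma$ comes from stage $l$ over $d$, and hence over the image of $d\to B$ in $\mathcal S_l$.

Since $C_l\to C_i$ is acyclic, this image belongs to $\mathcal S_i$, and $\sigma$ comes from stage $i$ over it. But the image is non-zero and disjoint from $B_0$. This contradiction shows that $B_0=B$.

For products, we test the comparison map on an object $d$ of $C_l$, where $i\leq l<j$. By acyclicity, the sections of $\prod_XK$ over $d$, and those of $K$ over $d\times X$, are the same at stages $l$ and $j$. At stage $l$ they agree with each other by the induction hypothesis. ∎

### 4.4 The universe

We interpret type theory in $\mathcal S_\kappa$, with $\mathcal U_0,\mathcal U_1,\dots$ given by sufficiently large inaccessibles above $\kappa$.

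**Definition 4:9.** An object of $\mathcal S_\kappa/c$ *has stage* $i<\kappa$ if $c\in C_i$ and the object is the inverse image of a bounded sheaf on $C_i/c$. A map $A\to B$ is *tame* if $B$ is covered by maps $c\to B$ over each of which $A$ has some stage.

Tameness is stable under pullback and local on the base. Hence the tame maps are classified by a subobject $U$ of $\mathcal U_0$. With the inclusion as its decoding, $U$ is univalent.

**Proposition 4:10.** *With this $U$, the $\infty$-topos $\mathcal S_\kappa$ is a model of $\mathbf T_n$. Moreover, $U$ is closed under $n$-truncations of pushouts.*

*Proof.* Each closure property can be checked locally, over a representable $c$. By acyclicity, maps between objects of stage $i$ come from $\mathcal S_i$. Inverse images preserve finite limits, colimits and truncations. This gives $0$, $1$, $\mathbb N$, sums, identity types and truncated pushouts.

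For $\Sigma$ and $\Pi$, let $A$ have stage $i$ and let $B\to A$ be tame. Cover $A$ by maps $d\to A$ over which $B$ has a stage. Their images are subobjects of $A$ in $\mathcal S_i$, of which there are fewer than $\kappa$. So fewer than $\kappa$ of the maps suffice. For some $j<\kappa$, they form a cover of $A$ in $\mathcal S_j$ over which $B$ has stage $j$.

By full faithfulness the descent datum of $B$ also comes from $\mathcal S_j$. Hence $B\to A$ is the inverse image of a map of bounded sheaves, which gives $\Sigma$. Increase $j$ so that $A$ is presented by a presheaf with values of size less than $\lambda_j$. Proposition 4:8 then shows that $\prod_AB$ has stage $j$.

For $\mathtt{SING}_n$, recall that the identity types of $M$ are small. It therefore suffices to show that a pointed connected $n$-type $B$ is tame if its loop type $G$ is. Locally $G$ has some stage $i$. The Čech nerve of the base point has the powers of $G$ as its terms, so by full faithfulness it comes from a simplicial object of bounded sheaves in $\mathcal S_i/c$. The $n$-truncated colimit of this object is bounded, and its inverse image is $B$. ∎

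## 5 The iterative sets of the model

We now examine the type $V$ built from this universe $U$.

### 5.1 Vanishing of cohomology

**Lemma 5:1.** *At a stage $j$ where $Q=2^{<\lambda_j}$, the generic sheaf $Y$ is a material set in $\mathcal S_\kappa$.*

*Proof.* For $\alpha<\kappa$ the constant sheaf $\alpha$ is small. By external recursion, define a global element $\check\alpha:V$ as the image of the map $\alpha\to V$ given by $\beta\mapsto\check\beta$. This map is injective, because $\in$ is irreflexive. Hence $\lambda_j$ is material, and so is $\lambda_j\to2$.

Distinct elements of $Y$ have labels which differ somewhere, and inverse images preserve this property. So $Y$ injects into $\lambda_j\to2$. ∎

**Proposition 5:2.** *In the model, $V$ satisfies $\mathtt{VAN}_{n+2}$.*

*Proof.* Suppose we are given, in some context, an $(n+2)$-cocycle $\omega$ on a surjection $E\to X$ of material sets. Material sets are small. After passing to a cover, the context is therefore some $c$, and $E$ and $X$ have some stage $i$. By acyclicity, the surjection and the cocycle come from a surjection and a cocycle in $\mathcal S_i/c$.

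Forgetting the maps to $c$ gives bounded data in $\mathcal S_i$. By (a), a later stage supplies a surjection $Y\to E$ and a cochain with coboundary $\omega$. By Lemma 5:1, the fibres of $Y\to c$ are material. ∎

### 5.2 Failure of colouring

**Proposition 5:3.** *In the model, $V$ satisfies $\neg\mathtt{COL}$.*

*Proof.* Otherwise there are an object $c$ and a set $S$ over $c$, of some stage $i$, such that over $c$ every material set merely has an $S$-colouring. Choose a stage $j\geq i$ as in (b), and let $J\in\mathcal S_{j+1}$ be its generic sheaf. Apply (a) to the identity of $J$ and the zero cocycle. By Lemma 5:1, $J$ is then a quotient of a material set, and so it is material.

Hence $J$ has an $S$-colouring $s$ over some $d\to c$ in $C_\kappa$. The sheaf $J\times J$ is presented by a presheaf with finite values. By Proposition 4:8, the exponential $S^{J\times J}$ is the inverse image of the one in $\mathcal S_{j+1}/c$. After refining $d$, we may therefore assume that $s$ comes from a section over the projection $c'\in C_{j+1}$ of $d$.

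Let $Z$ be the set of points of $c'$. Extend its cochain to $Z\cup\{y\}$ by Lemma 4:4. Then pull it back along the map $Z\cup\{y,y'\}\to Z\cup\{y\}$ which identifies the two new points. This gives an arrow $d'\to c'$, together with an automorphism $\tau$ of $d'$ over $c'$ which exchanges $y$ and $y'$.

Since $Q$ is a point, Proposition 4:6 identifies the sections of $S$ over $d'$ with its sections over the base of $d'$. So $\tau$ acts trivially on them. As $\tau$ also fixes $s$, we get

$$s(y,y')=\tau^*\big(s(y,y')\big)=s(y',y).$$

Lift $d'\to c'$ along the projection to an arrow into $d$. Over its domain, which is non-zero, $y$ and $y'$ are distinct and the same equation holds. Thus $s$ is not a colouring. ∎

### 5.3 The hierarchy

**Theorem 5:4.** *For $n\geq0$ and $k\geq1$, the theory $\mathbf T_n$ proves that $V$ satisfies $\mathtt C_k$ if and only if $k\leq n+1$.*

*Proof.* One direction is Theorem 3:4. If $k\geq n+2$, carry out the construction of Section 4 with $k-2$ in place of $n$. By Propositions 4:10, 5:2 and 5:3, it gives a non-trivial model of $\mathbf T_{k-2}$, and hence of $\mathbf T_n$, in which $V$ satisfies $\neg\mathtt C_k$. ∎

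**Corollary 5:5.** *For first-order sentences about $V$, the following hold.*

1. *Each $\mathbf T_{n+1}$ proves strictly more than $\mathbf T_n$. It proves a sentence which remains unprovable in $\mathbf T_n$ even when $U$ is closed under $n$-truncated pushouts.*
2. *Homotopy type theory with excluded middle proves $\forall k\geq1\ \mathtt C_k$, but the union of all the $\mathbf T_n$ does not.*
3. *ZF proves no $\mathtt C_k$ with $k\geq2$. The sentences provable in the union of the $\mathbf T_n$ are not finitely axiomatisable over ZF.*

*Proof.* Part (1) follows from Theorem 3:4 and the model, using the sentence $\mathtt C_{n+2}$. For (2) and (3), recall that $V$ satisfies ZF already in $\mathbf T_0$, and that finitely many proofs in the union take place in a single $\mathbf T_n$. ∎

**Remark.** These separations are not effects of consistency strength. The natural numbers of $\mathcal S_\kappa$ form the constant sheaf, so the model satisfies every true sentence of arithmetic. It also has types of all homotopy levels, in the universes $\mathcal U_i$. What separates the theories is which of these types are small.
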